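\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathrsfs,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathcal Q}
\def\cA{\mathcal A}
\def\cV{\mathcal V}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\cS{\mathcal S}
\def\Z{\mathcal Z}
\def\cP{\mathcal P}
\def\cH{\mathscr H}
\def\cL{\mathscr L}
\def\R{\mathbb R}
\def\Ex{\mathbb E}
\let\e\varepsilon
\DeclareMathOperator\Prob{Prob}
\DeclareMathOperator\Dom{Dom}

\begin{document}

\title{A short proof of the relation between gradient flows, large deviations and detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mielke, Peletier and Renger characterized the cost functions $\cL$ that carry a generalized gradient structure. They also showed that, when $\cL$ describes the large deviations of independent Markov particles, time symmetry of $\cL$ is equivalent to detailed balance. We give simpler proofs of both theorems. The substantial implication, from time symmetry to detailed balance, reduces to Varadhan's lemma and the substitution $t\mapsto T-t$. The argument needs no formula for the Hamiltonian, and it removes the hypothesis that $\cL$ is twice differentiable. We illustrate it for Markov chains on a finite state space.
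\end{abstract}

\section{Introduction}

Many dissipative evolution equations are both gradient flows and limits of stochastic particle systems. Mielke, Peletier and Renger~\cite{MPR14} connected these two descriptions through the large deviations of the particles. Their paper has two main results (Theorems~2.3 and~3.3; we use the numbering of the arXiv version). The first extracts a gradient structure from an abstract cost function. The second states that, for independent particles, this cost function has a certain symmetry if and only if the particles satisfy detailed balance.

A microscopic symmetry passes easily to the many-particle limit. The converse is the delicate part, and for interacting particles it can fail~\cite{GJL96}. This leads to the question
\begin{itemize}
\item[] \emph{Why should a symmetry of the rate function force a symmetry of a single particle?}
\end{itemize}
Our answer is that, for independent particles, the normalized exponential moments in Varadhan's lemma do not depend on the number of particles. The rate function therefore determines the two-time correlations of one particle exactly. We prove both main results in this paper, the second by means of this observation.

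\subsection{L-functions and generalized gradient systems}

We adopt the framework of~\cite{MPR14}. At each point $z$ of a connected state space $\Z$ there are linear tangent and cotangent spaces $T_z\Z$ and $T^*_z\Z$, paired by $\langle\cdot,\cdot\rangle$. As in that paper, the functionals on $\Z$ and $T\Z$ are taken to be finite and differentiable. A star denotes the convex dual in the second variable,
\[
  \Psi^*(z,\xi):=\sup_{s\in T_z\Z}\,\langle\xi,s\rangle-\Psi(z,s).
\]

\begin{definition}
A function $\cL:T\Z\to[0,\infty)$ is an \emph{L-function} if each $\cL(z,\cdot)$ is convex and has exactly one zero $\cA_\cL(z)$. Its \emph{Hamiltonian} is $\cH:=\cL^*$.
\end{definition}

\begin{definition}
A \emph{generalized gradient system} $(\Z,\Psi,\cS)$ consists of $\cS:\Z\to\R$ and $\Psi:T\Z\to[0,\infty)$ such that each $\Psi(z,\cdot)$ is convex and vanishes at $0$. The potential $\Psi$ is \emph{symmetric} if each $\Psi(z,\cdot)$ is even.
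\end{definition}

The relation to be studied is
\begin{equation}
\label{eq:split}
  \cL(z,s)=\Psi(z,s)+\Psi^*\big(z,-D\cS(z)\big)+\langle D\cS(z),s\rangle
  \qquad\text{for all }(z,s)\in T\Z.
\end{equation}
The flow induced by $(\Z,\Psi,\cS)$ consists, by definition, of the curves for which the right-hand side vanishes at $(z_t,\dot z_t)$. Whenever \eqref{eq:split} holds, this flow is therefore $\dot z_t=\cA_\cL(z_t)$.

\subsection{L-functions from large deviations}

Let $X_1,X_2,\dots$ be independent copies of a Markov process $X$ on $\Omega$, with generator $\Q$, started from an invariant probability measure $\pi$. The empirical process and the relative entropy are
\[
  \rho^{(n)}_t:=\frac1n\sum_{k=1}^n\delta_{X_k(t)}
  \qquad\text{and}\qquad
  \E_\pi(\rho):=\int_\Omega\log\frac{d\rho}{d\pi}\,d\rho.
\]
Suppose that $\rho^{(n)}$ satisfies a large-deviation principle on $[0,T]$ with rate function
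\begin{equation}
\label{eq:rate}
  J_T(\rho)=\E_\pi(\rho_0)+\int_0^T\cL(\rho_t,\dot\rho_t)\,dt.
\end{equation}
The second main result asserts that \emph{time symmetry},
\begin{equation}
\label{eq:TS}
  \cL(\rho,s)-\cL(\rho,-s)=\langle D\E_\pi(\rho),s\rangle
  \qquad\text{for all }(\rho,s)\in T\Z,
\end{equation}
is equivalent to \emph{detailed balance},
\begin{equation}
\label{eq:DB}
  \int_\Omega\phi\,\Q\psi\,d\pi=\int_\Omega\psi\,\Q\phi\,d\pi
  \qquad\text{for all }\phi,\psi\in\Dom\Q.
\end{equation}
Our proof rests on the identity
\begin{equation}
\label{eq:key}
  \log\Ex\big[u(X(0))\,v(X(T))\big]
  =\sup_\rho\Big\{\langle\log u,\rho_0\rangle+\langle\log v,\rho_T\rangle-J_T(\rho)\Big\},
\end{equation}
where $\langle f,\mu\rangle=\int f\,d\mu$. Time symmetry says that $J_T$ is unchanged when a path is run backwards. Running $\rho$ backwards in \eqref{eq:key} then exchanges $u$ and $v$, and this is detailed balance.

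\subsection{Relation with earlier work}

We know of two earlier routes from \eqref{eq:TS} to \eqref{eq:DB}.

The proof of \cite[Th.~3.3]{MPR14} linearizes at equilibrium. It differentiates both the time symmetry and the minimality of $\cL(\rho,\cdot)$ at $\Q^T\rho$, computes the Hessian of $\E_\pi$, and appeals to the equality of mixed partial derivatives. This requires $\cL$ to be twice differentiable near $(\pi,0)$, at least along a suitably dense class of perturbations. Dietert~\cite{Die15} uses a similar linearization for Riemannian gradient flows of finite Markov chains.

The second route, indicated in \cite[Rem.~3.5]{MPR14}, inserts $\frac12D\E_\pi(\rho)\pm\xi$ into the formula $\cH(\rho,\xi)=\int e^{-\xi}\Q e^\xi\,d\rho$; see~\cite{BH26} for a recent instance of this calculation. The algebra is short, but it presupposes that formula. Identifying the rate function in this way is a theorem in its own right, to which the appendix of~\cite{MPR14} is devoted for finite chains, and the paper~\cite{Kra18} for Feller processes. For unbounded $\Q$ one must also justify applying $\Q$ to $e^{\pm\xi}\sqrt{d\rho/d\pi}$. The proof below needs neither step.

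Its ingredients are classical. Expressing reversibility through two-time correlations goes back to Onsager~\cite{Ons31}. Identity~\eqref{eq:key} is a case of Varadhan's lemma, and a form of the duality for Schr\"odinger's problem~\cite{Leo14}; conditional versions of it are used in~\cite{FK06,Kra18} to compute rate functions. What seems to be new is its use to deduce \eqref{eq:DB} from \eqref{eq:TS}. For the opposite, easier implication we keep the path-reversal argument of~\cite{MPR14}, which also appears in~\cite{MPR16,KLMP20}.

The first main result is proved in~\cite{MPR14}, and in a flux setting in~\cite{PRS21}, by Legendre transforms in both directions, starting from an arbitrary covector. Formula~\eqref{eq:Psi} below appears in \cite[Prop.~2.2]{MPR14} as a consequence. Our only change is to start from it.

\section{From L-functions to generalized gradient flows}

Given an L-function, put $\cV_\cL(z):=D_s\cL(z,0)$ and subtract from $\cL(z,\cdot)$ its tangent at zero:
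\begin{equation}
\label{eq:Psi}
  \Psi_\cL(z,s):=\cL(z,s)-\cL(z,0)-\langle\cV_\cL(z),s\rangle.
\end{equation}
The first main result reads as follows.

\begin{theorem}
\label{th:first}
Let $\cL$ be an L-function.
\begin{enumerate}[(i)]
\item If $\cV_\cL=D\cS_\cL$ for some $\cS_\cL:\Z\to\R$, then $(\Z,\Psi_\cL,\cS_\cL)$ is a generalized gradient system that satisfies \eqref{eq:split}, and hence induces $\dot z_t=\cA_\cL(z_t)$. The potential $\Psi_\cL$ forms a dual pair with
\begin{equation}
\label{eq:Psistar}
  \Psi^*_\cL(z,\xi)=\cH\big(z,\cV_\cL(z)+\xi\big)-\cH\big(z,\cV_\cL(z)\big).
\end{equation}
\item If a generalized gradient system $(\Z,\Psi,\cS)$ satisfies \eqref{eq:split}, then $D\cS=\cV_\cL$ and $\Psi=\Psi_\cL$. Thus the system is unique up to an additive constant in $\cS$.
\item $\Psi_\cL$ is symmetric if and only if $\cL(z,s)-\cL(z,-s)=2\langle\cV_\cL(z),s\rangle$ on $T\Z$.
\end{enumerate}
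\end{theorem}

\begin{proof}
We fix $z$ and drop it from the notation.

(i) The function $\Psi_\cL$ is convex and vanishes at $0$. It is non-negative, and equal to its double dual, because a differentiable convex function is the supremum of its tangents. By \eqref{eq:Psi},
\[
  \Psi_\cL^*(\xi)=\cH(\cV_\cL+\xi)+\cL(0).
\]
Since $\cH(0)=-\min\cL=0$, the choice $\xi=-\cV_\cL$ gives $\Psi_\cL^*(-\cV_\cL)=\cL(0)$, which turns \eqref{eq:Psi} into \eqref{eq:split}. Since $\Psi^*_\cL(0)=-\min\Psi_\cL=0$, the choice $\xi=0$ gives $\cL(0)=-\cH(\cV_\cL)$, whence \eqref{eq:Psistar}.

(ii) Subtracting from \eqref{eq:split} its value at $s=0$ gives $\Psi(s)=\cL(s)-\cL(0)-\langle D\cS,s\rangle$. This function is minimal at $s=0$, so $D\cS=\cV_\cL$ and $\Psi=\Psi_\cL$.

(iii) By \eqref{eq:Psi}, $\Psi_\cL(s)-\Psi_\cL(-s)=\cL(s)-\cL(-s)-2\langle\cV_\cL,s\rangle$.
\end{proof}

\section{Large-deviation L-functions of empirical processes}

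\subsection{The large-deviation principle}
\label{subsec:setting}

We first spell out the setting of \cite[Sect.~3]{MPR14}.

\paragraph{Particles.} The space $\Omega$ is Polish, and $X$ is a c\`adl\`ag Markov process with transition semigroup $P_t$ and generator $\Q:\Dom\Q\subset C_b(\Omega)\to C_b(\Omega)$. As usual, $\Dom\Q$ separates finite signed measures and is invariant under $P_t$, and on this domain $\Q P_t=P_t\Q$ and $P_t\phi-\phi=\int_0^tP_r\Q\phi\,dr$. As in the proof of \cite[Th.~3.3]{MPR14}, the particles start independently from $\pi$, so that by Sanov's theorem the initial cost is the term $\E_\pi(\rho_0)$ in \eqref{eq:rate}.

\paragraph{Paths.} Give $\cP(\Omega)$ the narrow topology, and let $\D_T$ be the Skorohod space of c\`adl\`ag paths $[0,T]\to\cP(\Omega)$ with no jump at $T$. A stationary process almost surely does not jump at a given time, so $\rho^{(n)}\in\D_T$. The evaluations $\rho\mapsto\rho_0$ and $\rho\mapsto\rho_T$ are continuous on $\D_T$. Time reversal, $(\sigma\rho)_t:=\rho_{(T-t)-}$ with $\rho_{0-}:=\rho_0$, is a continuous involution of $\D_T$ that exchanges these two evaluations.

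\paragraph{Curves.} The state space $\Z\subset\cP(\Omega)$ is one on which $\E_\pi$ is finite. The integral in \eqref{eq:rate} refers to \emph{curves in $\Z$}: continuous paths with a velocity $\dot\rho_t\in T_{\rho_t}\Z$ for almost every $t$. In~\cite{MPR14} the precise differentiable structure is left to each application, and the ordinary rules of calculus are used. We do the same, and list the rules.
\begin{enumerate}[(a)]
\item Curves can be restricted and reversed, reversal changes the sign of the velocity, and $\E_\pi(\rho_T)-\E_\pi(\rho_0)=\int_0^T\langle D\E_\pi(\rho_t),\dot\rho_t\rangle\,dt$.
\item Each element of $T\Z$ is the initial position and velocity of a curve along which $\cL(\rho_t,\pm\dot\rho_t)$ and $\langle D\E_\pi(\rho_t),\dot\rho_t\rangle$ are continuous.
\end{enumerate}
These rules follow from the standing differentiability assumption when $\Z$ is open in a normed affine space, derivatives are Fr\'echet derivatives, and curves are absolutely continuous. Indeed, $\E_\pi$ is then convex and continuous, hence locally Lipschitz, which gives the chain rule in~(a); in~(b) one takes a line segment.

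\paragraph{Large deviations.} Random elements $Y_n$ of a metric space satisfy a large-deviation principle with lower semicontinuous rate function $J\geq0$ if
\[
  \liminf_{n\to\infty}\tfrac1n\log\Prob(Y_n\in O)\geq-\inf_OJ
  \quad\text{and}\quad
  \limsup_{n\to\infty}\tfrac1n\log\Prob(Y_n\in C)\leq-\inf_CJ
\]
for all open $O$ and closed $C$. For $\rho^{(n)}$ in $\D_T$, the principle is \emph{of the form} \eqref{eq:rate} if the rate function is given by \eqref{eq:rate} on curves in $\Z$ and is $+\infty$ on all other paths. (Proposition~\ref{prop:local} relaxes the last requirement.) We do not assume compact level sets.

\medskip
We use three textbook facts, see \cite[Sects.~4.1 and~4.3]{DZ98} and \cite[Sect.~II.5]{Lig85}. Their short proofs are recalled in the appendix.
\begin{itemize}
\item[(F1)] \emph{Varadhan's lemma.} If $Y_n$ satisfies a large-deviation principle with rate $J$, then $\frac1n\log\Ex\,e^{nF(Y_n)}\to\sup(F-J)$ for each bounded continuous $F$.
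\item[(F2)] The rate function is determined by the laws of the $Y_n$.
\item[(F3)] Under \eqref{eq:DB}, the stationary process $X$ on $[0,T]$ has the same law as its time reversal.
\end{itemize}

\subsection{The second main result}

The following is \cite[Th.~3.3]{MPR14} without the hypothesis of twice differentiability.

\begin{theorem}
\label{th:second}
Let $\pi\in\cP(\Omega)$ be invariant, and suppose that for every $T>0$ the empirical process satisfies a large-deviation principle of the form \eqref{eq:rate} with an L-function $\cL$. Then time symmetry~\eqref{eq:TS} holds if and only if detailed balance~\eqref{eq:DB} holds. In that case $\cV_\cL=\frac12D\E_\pi$, and $(\Z,\Psi_\cL,\frac12\E_\pi)$ is a generalized gradient system with symmetric potential that satisfies~\eqref{eq:split}.
\end{theorem}

\begin{proof}
By rule (a), every curve $\rho$ in $\Z$ satisfies
\begin{equation}
\label{eq:reversed}
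  J_T(\sigma\rho)=\E_\pi(\rho_0)+\int_0^T\Big[\cL(\rho_t,-\dot\rho_t)+\langle D\E_\pi(\rho_t),\dot\rho_t\rangle\Big]\,dt.
\end{equation}

\emph{``$\Rightarrow$''} By \eqref{eq:TS} and \eqref{eq:reversed} we have $J_T\circ\sigma=J_T$. Fix $\phi,\psi\in\Dom\Q$, and let $u=1+\e\phi$ and $v=1+\e\psi$, with $\e>0$ so small that $u,v\geq\frac12$. The function
\[
  F(\rho):=\langle\log u,\rho_0\rangle+\langle\log v,\rho_T\rangle
\]
is bounded and continuous on $\D_T$, and by independence
\[
  \Ex\,e^{nF(\rho^{(n)})}=\Ex\prod_{k=1}^nu(X_k(0))\,v(X_k(T))=\Big(\Ex\big[u(X(0))\,v(X(T))\big]\Big)^n.
\]
Hence (F1) gives \eqref{eq:key}. Substituting $\sigma\rho$ for $\rho$ shows that the supremum in \eqref{eq:key} is symmetric in $u$ and $v$. Therefore
\[
  \Ex\big[u(X(0))\,v(X(T))\big]=1+\e\int_\Omega(\phi+\psi)\,d\pi+\e^2\int_\Omega\phi\,P_T\psi\,d\pi
\]
is symmetric in $\phi$ and $\psi$, that is, $\int\phi\,P_T\psi\,d\pi=\int\psi\,P_T\phi\,d\pi$. Differentiating at $T=0$ gives~\eqref{eq:DB}.

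\emph{``$\Leftarrow$''} By (F3), $\rho^{(n)}$ and $\sigma\rho^{(n)}$ have the same law. Their rate functions are $J_T$ and $J_T\circ\sigma$, and these coincide by (F2). Thus the integrals in \eqref{eq:rate} and \eqref{eq:reversed} agree. Taking a curve as in rule (b), dividing by $T$ and letting $T\downarrow0$ gives \eqref{eq:TS}.

Finally, differentiating \eqref{eq:TS} at $s=0$ gives $2\cV_\cL=D\E_\pi$, and Theorem~\ref{th:first} supplies the remaining assertions.
\end{proof}

\subsection{Generalizations}

In examples, $D\E_\pi$ exists only on part of $\cP(\Omega)$, and a path may leave that part at finite cost. It is enough that leaving has some positive cost.

\begin{proposition}
\label{prop:local}
Theorem~\ref{th:second} still holds if, on the paths that are not curves in $\Z$, the rate function $J_T$ is only bounded below by some $\delta=\delta(T)>0$.
\end{proposition}

\begin{proof}
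The proof of ``$\Leftarrow$'' is unchanged. In ``$\Rightarrow$'', take $\e$ so small that $\|\log u\|_\infty+\|\log v\|_\infty\leq\delta/3$. The left-hand side of \eqref{eq:key} is then at least $-\delta/3$, while a path that is not a curve in $\Z$ contributes at most $-2\delta/3$ to the supremum. The same is true with $u$ and $v$ exchanged. Both suprema can thus be restricted to curves in $\Z$, where $J_T\circ\sigma=J_T$, and we conclude as before.
\end{proof}

\begin{remark}
The argument also covers weaker path topologies, such as the weak-$*$ topology in the appendix of~\cite{MPR14}, for which $\sigma$ and time averages are continuous but endpoint values are not. Take a continuous probability density $w_h$ supported in $[0,h]$, and apply (F1) to
\[
  F_h(\rho):=\int_0^Tw_h(t)\big[\langle\log u,\rho_t\rangle+\langle\log v,\rho_{T-t}\rangle\big]\,dt.
\]
As above, $\Ex\,e^{F_h(\rho^{(1)})}$ is symmetric in $u$ and $v$. By bounded convergence it tends to $\Ex[u(X(0))\,v(X(T))]$ as $h\downarrow0$.
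\end{remark}

\section{Application to finite-state Markov chains}

We check the hypotheses in the central example of~\cite{MPR14}. Let $Q$ be an irreducible generator matrix on $\Omega=\{1,\dots,N\}$, $N\geq2$, with invariant measure $\pi$.

\paragraph{Particle system and large deviations.} By \cite[Sect.~2]{Kra18}, the empirical process satisfies a large-deviation principle in the Skorohod topology. The rate function is \eqref{eq:rate} on absolutely continuous paths and $+\infty$ otherwise, where $\cL$ is the convex dual of
\[
  \cH(\rho,\xi)=\sum_{i,j}\rho_iQ_{ij}\big(e^{\xi_j-\xi_i}-1\big).
\]
Let $\Z$ be any connected, relatively open set of strictly positive probability vectors that contains $\pi$. For $\rho\in\Z$, irreducibility makes $\cH(\rho,\cdot)$ superlinear, with positive definite Hessian, on $\R^N$ modulo constants. Also $\cH(\rho,0)=0$. Hence $\cL$ is a smooth L-function on $T\Z$, and rules (a) and (b) hold for absolutely continuous curves in $\Z$.

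\paragraph{The cost of leaving $\Z$.} Let $\delta>0$ be the minimum of $\E_\pi$ on the compact set $\cP(\Omega)\setminus\Z$. For $\rho\in\Z$,
\[
  \cH\big(\rho,D\E_\pi(\rho)\big)=\sum_{i,j}\pi_iQ_{ij}\Big(\frac{\rho_j}{\pi_j}-\frac{\rho_i}{\pi_i}\Big)=0,
\]
so $\langle D\E_\pi(\rho),s\rangle\leq\cL(\rho,s)$ by Fenchel's inequality. A path with $J_T(\rho)<\delta$ is absolutely continuous and starts in $\Z$. As long as it stays in $\Z$ it satisfies $\E_\pi(\rho_t)\leq J_T(\rho)<\delta$, so by continuity it never leaves.

Proposition~\ref{prop:local} therefore applies. Since $\Z$ was arbitrary, time symmetry in any neighbourhood of $\pi$ implies $\pi_iQ_{ij}=\pi_jQ_{ji}$, and this in turn implies time symmetry on the whole open simplex.

\section{Conclusion and discussion}

Each of the two main results of~\cite{MPR14} comes down to a single operation. The gradient structure is obtained by subtracting from $\cL$ its tangent at zero velocity. Detailed balance is obtained by reversing the path in \eqref{eq:key}.

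\textit{What the equivalence uses.} Both implications between \eqref{eq:TS} and \eqref{eq:DB} now come from the large-deviation principle and the single identity~\eqref{eq:reversed}, which in~\cite{MPR14} serve only for ``$\Leftarrow$''. We never use the convexity of $\cL$, the location of its zeros, its derivatives or its Hamiltonian.

\textit{The role of independence.} In ``$\Rightarrow$'', independence enters through the factorization of $\Ex\,e^{nF(\rho^{(n)})}$. For interacting particles the same substitution shows only that the \emph{limit} of $\frac1n\log\Ex\,e^{nF(\rho^{(n)})}$ is symmetric in $u$ and $v$. This leaves room for the irreversible examples of~\cite{GJL96}.

\appendix

\section{Proofs of the three classical facts}

\begin{proof}[Proof of (F1)]
Fix $\eta>0$. For any $y$, the lower bound on the open set $\{F>F(y)-\eta\}$ gives
\[
  \liminf_{n\to\infty}\tfrac1n\log\Ex\,e^{nF(Y_n)}\geq F(y)-\eta-J(y).
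\]
Finitely many of the closed sets $C_k=\{k\eta\leq F\leq(k+1)\eta\}$, $k\in\mathbb Z$, cover the space, so the upper bound gives
\[
  \limsup_{n\to\infty}\tfrac1n\log\Ex\,e^{nF(Y_n)}\leq\max_k\Big[(k+1)\eta-\inf_{C_k}J\Big]\leq\sup(F-J)+\eta.
\]
Take the supremum over $y$ and let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of (F2)]
Let $B_r$ be the closed ball of radius $r>0$ around $y$. The number $\limsup_n\frac1n\log\Prob(Y_n\in B_r)$ lies between $-J(y)$ and $-\inf_{B_r}J$. By lower semicontinuity it tends to $-J(y)$ as $r\downarrow0$.
\end{proof}

\begin{proof}[Proof of (F3)]
For $\phi,\psi\in\Dom\Q$, the Lipschitz function $r\mapsto\int(P_r\phi)(P_{t-r}\psi)\,d\pi$ has derivative zero almost everywhere, by \eqref{eq:DB}. Hence $\int\phi\,P_t\psi\,d\pi=\int\psi\,P_t\phi\,d\pi$. As $\Dom\Q$ separates measures, the transition kernels satisfy $\pi(dx)\,p_t(x,dy)=\pi(dy)\,p_t(y,dx)$. Applying this $m$ times yields
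\[
  \pi(dx_0)\,p_{t_1}(x_0,dx_1)\cdots p_{t_m}(x_{m-1},dx_m)
  =\pi(dx_m)\,p_{t_m}(x_m,dx_{m-1})\cdots p_{t_1}(x_1,dx_0).
\]
So $X$ and its reversal have the same finite-dimensional distributions, and therefore the same law.
\end{proof}

\end{document}
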